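# The Reliability Function of Adaptive 20 Questions with Measurement-Dependent Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adaptive search for a target in the unit cube with a fixed number of queries, when the noise in each response depends on the size of the query. We bound the exponent of the excess-resolution probability from both sides and show that the bounds meet at every rate for a wide class of channels, including asymmetric and continuous-output ones. The answer is governed by a new constant, the localization exponent $E_{\rm L}$, which measures how fast large, noisy queries can confine the target to a small set. If the noise vanishes with the query size, the reliability function is $E_{\rm L}(1-R/\log 2)$, whatever the noise at other sizes. This covers the measurement-dependent binary symmetric, erasure and Z-channels of Zhou and Hero. If small queries remain noisy and the noise grows with the size, then under explicit conditions the reliability function is the tangent from $(0,E_{\rm L})$ to the sphere-packing curve of the small-query channel, followed by that curve.

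## I. Introduction

In the noisy 20 questions problem, a player locates a target $\mathbf S\in[0,1]^d$ by asking whether it lies in sets of her choice. Kaspi, Shayevitz and Javidi [2] studied noise that depends on the size of the set, as it does when a sensor inspects a wider region. Zhou and Hero [1] analyzed non-adaptive procedures for general channels of this kind. For adaptive procedures they proved an achievability bound and left the converse open.

Adaptivity helps because a player who roughly knows the target's location can ask small, clean questions. When the number of queries may be random, the cost of acquiring this rough knowledge is asymptotically negligible, and the known optimal tradeoff depends only on the noise of the smallest queries [2]. We show that under a fixed budget this cost changes the error exponent, and we compute the change exactly.

### A. Our Contributions

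Our first result is a non-asymptotic bound of the form $c\lceil1/\delta\rceil^{d\rho}e^{-n\lambda}$ on the probability of missing resolution $\delta$ after $n$ queries (Theorem 1). The procedure minimizes one potential function, which decides when a large query is worth its noise.

Our second result is a converse for all fixed-budget adaptive procedures (Theorem 2). It follows responses that keep the posterior spread over the cube for as long as necessary, and then applies a sphere-packing argument.

The two bounds give the reliability function (Theorem 3). We evaluate it for binary symmetric, erasure, Z- and Gaussian channels. We also record the optimal first-order rate for the variable-length problem of [1].

### B. Comparison to Previous Work

The adaptive results in [1]–[4] constrain the expected number of queries. In that setting, [2] gives the optimal rate–reliability tradeoff for a measurement-dependent binary symmetric channel (BSC), and [3] gives a single-stage procedure. The error exponents in [2] for a fixed number of queries are achievability results for non-adaptive search. We know of no earlier determination of the fixed-budget adaptive exponent under measurement-dependent noise.

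With measurement-independent noise, the problem is block coding with feedback, and we borrow several ideas from that subject:

- Splitting the block in two to obtain a straight-line converse is due to Berlekamp [5] and to Shannon, Gallager and Berlekamp [6].
- Querying according to a tilted posterior goes back to Zigangirov [7] and D'yachkov [8].
- Lemma 3 is a version of the sphere-packing bound with feedback of Augustin and Nakiboğlu [9]. We include a short proof, based on a moment inequality in the spirit of Arıkan [10].

Entropy-regularized maximization over a capped simplex is familiar from online learning [11]. The new ingredients are the localization exponent, its converse, and a penalty that lets one potential govern both large and small queries.

## II. Problem Formulation

### Notation

Logarithms are natural, $[M]=\{1,\dots,M\}$, and $x_+=\max\{x,0\}$. We write $|\mathcal A|$ for the Lebesgue measure of a subset of the cube and $|A|$ for the cardinality of a finite set. Entropy and relative entropy are $H$ and $D$.

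### A. The Measurement-Dependent Channel

Let $\{W_q\}_{q\in[0,1]}$ be binary-input channels with a common standard Borel output space. They have jointly measurable densities $w_q(y|x)$ with respect to a $\sigma$-finite measure $\mu$. The response to a query $\mathcal A$ is the output of $W_{|\mathcal A|}$ on input $\mathbb 1\{\mathbf S\in\mathcal A\}$. The noise is memoryless.

**Definition 1.** The family is *admissible* if $q\mapsto w_q(\cdot|x)$ is continuous in $L^1(\mu)$ for $x=0,1$, and at least one of the following holds.

- **(N)** $W_0$ is noiseless, that is, $W_0(\cdot|0)$ and $W_0(\cdot|1)$ are mutually singular.
- **(M)** For $q<q'$, the channel $W_{q'}$ is obtained by passing the output of $W_q$ through a further channel, which depends measurably on $(q,q')$.

In both cases every $W_q$ is a degraded version of $W_0$. The three channels in Definitions 1–3 of [1] satisfy (N).

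### B. Adaptive Query Procedures

A procedure poses $n$ queries. Each may depend on the earlier responses and on private randomness. It then outputs an estimate $\hat{\mathbf S}$. Define
$$
P_{\rm e}^*(n,d,\delta)=\inf_{\text{procedures}}\ \sup_{f_{\mathbf S}}\ \Pr\{\|\hat{\mathbf S}-\mathbf S\|_\infty>\delta\},
$$
where the supremum is over all densities on $[0,1]^d$.

Let $E^-(R)$ and $E^+(R)$ be the lower and upper limits of $-\frac1n\log P_{\rm e}^*(n,d,e^{-nR/d})$ as $n\to\infty$. When they agree, their common value $E(R)$ is the *reliability function*.

## III. Main Results

For $a\in(0,1)$, the Chernoff exponent of $W_q$ is
$$
\chi_q(a)=-\log\int w_q(y|0)^{1-a}w_q(y|1)^{a}\,d\mu .
$$
By Hölder's inequality, it is concave in $a$ and does not increase under degradation. Define the *localization exponent* and the *atom exponent* by
$$
E_{\rm L}=\sup_{0<q<1}\chi_q(q),\qquad
E_{\rm A}=\sup_{1/2\le\beta<1}\min\{\chi_0(\beta/2),\chi_0(\beta)\}.
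$$
In $E_{\rm L}$, the query size fixes both the channel and the order of the exponent. Either constant may be infinite.

Let $C_0$ be the capacity of $W_0$. Its Gallager function and sphere-packing exponent are
$$
E_0(\rho)=\max_{a\in[0,1]}-\log\int\Big[(1-a)w_0(y|0)^{\frac1{1+\rho}}+a\,w_0(y|1)^{\frac1{1+\rho}}\Big]^{1+\rho}d\mu,
$$
$$
E_{\rm sp}(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}.
$$
Let $\bar E_0$ be the least concave majorant of $E_0$. If $W_0$ is symmetric, then $a=1/2$ is optimal, $E_0$ is concave [12], and $E_{\rm A}=\chi_0(1/3)$. Under (N), $E_0(\rho)=\rho\log2$ and $E_{\rm A}=\infty$.

All families below are admissible.

### A. Non-Asymptotic Bound

Our procedure has positive parameters $\rho,\gamma,\sigma,\Gamma$ and an integer parameter $K\ge2$. Put $M=K\lceil1/\delta\rceil^d$ and divide $[M]$ into $K$ *groups* $G_1,\dots,G_K$ of equal size. Let $\Pi$ be the set of probability vectors on $[M]$ with all entries at most $1/2$. For $\pi\in\Pi$ and $\ell\in\mathbb R^M$, define
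$$
J(\pi)=\sum_{k=1}^K\pi(G_k)^2+\sum_{i=1}^M(\pi_i-\sigma/2)_+^2,
$$
$$
\Psi(\ell)=\max_{\pi\in\Pi}\big\{\langle\pi,\ell\rangle+(1+\rho)H(\pi)-\Gamma J(\pi)\big\}.\tag{1}
$$
The penalty $J$ is convex, and $0\le J\le2$ for every $M$.

To keep likelihood ratios bounded, we use the metric
$$
u_q(y|x)=w_q(y|x)+\gamma\big(w_q(y|0)+w_q(y|1)\big).
$$
For $A\subseteq[M]$, let $v^A(y)$ be the vector with entries $\log u_{|A|/M}(y\,|\,\mathbb 1\{i\in A\})$. Outputs at which both densities vanish are omitted from all integrals.

> **Algorithm 1.**
> 1. Partition the cube into $M$ congruent boxes with sides at most $\delta$. Label them by a uniformly random permutation of $[M]$. Set $\ell=0$.
> 2. Repeat $n$ times. Choose the first $A\subseteq[M]$, in a fixed order, that minimizes $\int e^{\Psi(\ell+v^A(y))}d\mu(y)$. Query the union of the boxes with labels in $A$. On response $y$, replace $\ell$ by $\ell+v^A(y)$.
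> 3. Output the center of the box whose label is the first maximizer of $\ell_i$.

**Theorem 1.** *Let $\rho>0$ and $0<\lambda<\min\{E_{\rm L},E_{\rm A},E_0(\rho)\}$. There are parameters $\gamma,\sigma,\Gamma,K$ and a constant $c$, depending only on $\rho$, $\lambda$ and the channel family, with which Algorithm 1 achieves*
$$
P_{\rm e}^*(n,d,\delta)\le c\,\lceil1/\delta\rceil^{d\rho}e^{-n\lambda}\qquad\text{for all }n,d,\delta .
$$

The proof is in Appendix A.

### B. Converse and Reliability Function

**Theorem 2.** *For $0<R<C_0$,*
$$
E^+(R)\le\sup_{\rho\ge0}\big\{\min\{E_{\rm L},\bar E_0(\rho)\}-\rho R\big\}.
$$
*The bound already holds for a uniformly distributed target.*

The proof is in Appendix B. Together the two theorems give our main result.

**Theorem 3.** *Let $0<R<C_0$.*

1. *Under (N),*
$$
E(R)=E_{\rm L}\Big(1-\frac R{\log2}\Big).\tag{2}
$$
2. *Under (M), if $E_0$ is concave and $E_{\rm L}\le E_{\rm A}$, then*
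$$
E(R)=\sup_{\rho\ge0}\big\{\min\{E_{\rm L},E_0(\rho)\}-\rho R\big\}.\tag{3}
$$
3. *For every admissible family, $E(R)=E_{\rm sp}(R)$ whenever the supremum defining $E_{\rm sp}(R)$ is attained at some $\rho$ with $E_0(\rho)\le\min\{E_{\rm L},E_{\rm A}\}$.*

*Proof.* Theorem 1 gives
$$
E^-(R)\ge\sup_{\rho\ge0}\big\{\min\{E_{\rm L},E_{\rm A},E_0(\rho)\}-\rho R\big\}.\tag{4}
$$
In parts 1 and 2 this equals the bound of Theorem 2. In part 1 it is evaluated by taking $\rho=E_{\rm L}/\log2$, or $\rho\to\infty$ if $E_{\rm L}=\infty$. In part 3, the right side of (4) is at least $E_{\rm sp}(R)$, while the bound of Theorem 2 is at most $\sup_\rho\{\bar E_0(\rho)-\rho R\}=E_{\rm sp}(R)$. ∎

Three remarks follow.

Firstly, (2) is an additive law for the sample complexity. Suppose that (N) holds and $E_{\rm L}<\infty$. Let $\delta,\varepsilon\to0$ with $\log\varepsilon/\log\delta$ tending to a positive finite limit. Then the least $n$ with $P^*_{\rm e}(n,d,\delta)\le\varepsilon$ is
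$$
(1+o(1))\Big(d\log_2\frac1\delta+\frac1{E_{\rm L}}\log\frac1\varepsilon\Big).\tag{5}
$$
Each bit of resolution costs one query, and each nat of confidence costs $1/E_{\rm L}$ queries.

Secondly, the straight segment in (3) reflects a specific error event. The noise on the large queries delays localization for a constant fraction of the budget, and the remaining small queries are too few. The condition $E_{\rm L}\le E_{\rm A}$ holds when large queries are sufficiently noisier than small ones. Section III-F shows that a mild dependence can suffice.

Thirdly, the theorem has limits. If $E_{\rm L}>E_{\rm A}$ or $E_0$ is not concave, our general bounds can differ at low rates. We do not treat families that satisfy neither (N) nor (M), and Algorithm 1 is not computationally efficient.

### C. Case of Measurement-Dependent BSC

The BSC of [1] has crossover probability $\nu q$, where $0<\nu\le1$.

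**Corollary 1.** *For this channel, (2) and (5) hold with*
$$
E_{\rm L}=\sup_{0<q<1}-\log\Big[(\nu q)^q(1-\nu q)^{1-q}+(\nu q)^{1-q}(1-\nu q)^q\Big].
$$

For $\nu=0.4$, the value simulated in [1], we find $E_{\rm L}\approx0.37$, attained near $q=0.23$.

When small queries are noisy, the condition $E_{\rm L}\le E_{\rm A}$ can be removed for the BSC by using Berlekamp's converse [5]. It states that the average-error exponent of rate-$R$ block codes for a BSC with noiseless feedback is at most $\sup_\rho\{\min\{\chi(1/3),E_0(\rho)\}-\rho R\}$, where $\chi$ and $E_0$ belong to that BSC.

To apply it, put $m=\lfloor1/(3\delta)\rfloor$ and write a uniform target as $(I+U)/m$. Here $I$ is uniform on $\{0,\dots,m-1\}^d$ and $U$ is uniform on the cube. Treat $U$, the player's randomness and the randomness that degrades $W_0$ to $W_q$ as common randomness. An estimate within $\delta$ of the target determines $I$. Thus a query procedure yields a feedback code for $W_0$ with $m^d$ messages and no larger error probability. Combining Berlekamp's bound with Theorem 2 and (4) gives the following.

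**Corollary 2.** *Let the crossover probability $p(q)$ be continuous and non-decreasing, with $0<p(0)<1/2$ and $p(1)\le1/2$. Then $E(R)$ equals the right side of (4) for all $0<R<C_0$.*

### D. Case of Measurement-Dependent BEC

Let the erasure probability $e(q)$ be continuous and non-decreasing, with $e(0)<1$. Then $\chi_q(a)=-\log e(q)$, so $E_{\rm L}=E_{\rm A}=-\log e(0)\ge E_0(\rho)$ for all $\rho$.

**Corollary 3.** *For this channel, $E(R)=E_{\rm sp}(R)$ for $0<R<C_0$. For the channel of [1], where $e(q)=\tau q$, the excess-resolution probability decays faster than exponentially at every $R<\log2$.*

### E. Case of Measurement-Dependent Z-Channel

Here a true answer 1 is flipped with probability $\zeta q$, where $0<\zeta\le1$. Hence $\chi_q(q)=-q\log(\zeta q)$.

**Corollary 4.** *For this channel, (2) and (5) hold with $E_{\rm L}=1/(e\zeta)$ if $\zeta\ge1/e$, and $E_{\rm L}=\log(1/\zeta)$ otherwise.*

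### F. Case of Measurement-Dependent Gaussian Noise

Let the response be the true answer plus Gaussian noise of variance $(1-q)s_0^2+qs_1^2$, where $0<s_0\le s_1$. Then
$$
\chi_q(a)=\frac{a(1-a)}{2[(1-q)s_0^2+qs_1^2]},\qquad E_{\rm L}=\frac1{2(s_0+s_1)^2},\qquad E_{\rm A}=\frac1{9s_0^2}.
$$

**Corollary 5.** *Formula (3) holds for all $0<R<C_0$ whenever $s_1/s_0\ge3/\sqrt2-1\approx1.122$.*

## IV. Variable-Length Querying

Let $\delta_{\rm a}^*(l,d,\varepsilon)$ be the best resolution attainable with expected number of queries at most $l$ and excess-resolution probability at most $\varepsilon$, as in [1]. Private randomness is allowed.

**Corollary 6.** *For an admissible family with a finite output alphabet, $C_0>0$ and $\varepsilon\in(0,1)$,*
$$
\lim_{l\to\infty}-\frac1l\log\delta^*_{\rm a}(l,d,\varepsilon)=\frac{C_0}{d(1-\varepsilon)}.
$$

*Proof.* Since $C_0>0$, continuity gives $E_{\rm L},E_{\rm A}>0$. Also $E_0(\rho)/\rho\to C_0$ as $\rho\to0$. So Theorem 1 gives vanishing error at every $R<C_0$. For $\varepsilon'<\varepsilon$, stop at once with probability $\varepsilon'$, and otherwise pose $\lfloor l/(1-\varepsilon')\rfloor$ queries. This proves achievability.

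For the converse, use the reduction in Section III-C. By [13, Theorem 4], a variable-length feedback code for $W_0$ with mean length $l$ and error probability $\varepsilon$ has at most $\exp\{(lC_0+\log2)/(1-\varepsilon)\}$ messages. ∎

## V. Conclusion

We determined the fixed-budget reliability function of adaptive search for every continuous channel family whose noise vanishes with the query size, and for a broad class of monotone families. The noise of large queries enters through the single constant $E_{\rm L}$. Multiple targets, non-monotone families with noisy small queries, and efficient procedures with the same exponent remain open.

## Appendix

### A. Proof of the Non-Asymptotic Bound (Theorem 1)

Fix $\lambda'$ with $\lambda<\lambda'<\min\{E_{\rm L},E_{\rm A},E_0(\rho)\}$.

#### 1) Choice of parameters

**Lemma 1.** *There are $\alpha\in(0,1)$ and a continuous map $q:[0,\alpha]\to[0,1]$ such that $\chi_0(\alpha)>\lambda'$ and, for all $f\in[0,\alpha]$,*
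$$
a(f):=f+(1-f)q(f)\in(0,1),\qquad\chi_{q(f)}(a(f))>\lambda'.
$$

*Proof.* Choose $q^*\in(0,1)$ with $\chi_{q^*}(q^*)>\lambda'$.

Under (M), take $\alpha=q^*$ and $q(f)=(q^*-f)/(1-f)$. Then $a(f)=q^*$ and $q(f)\le q^*$, so both inequalities follow from degradation.

Under (N), we have $\chi_0\equiv\infty$. Take $q(f)=q^*$, and take $\alpha$ small enough that $\chi_{q^*}(a(f))>\lambda'$ on $[0,\alpha]$. ∎

Define
$$
h_\gamma(q,a)=\int u_q(y|0)^{1-a}u_q(y|1)^a\,d\mu,
$$
$$
g_\gamma(q,a)=\int\Big[(1-a)u_q(y|0)^{\frac1{1+\rho}}+a\,u_q(y|1)^{\frac1{1+\rho}}\Big]^{1+\rho}d\mu .
$$
The arithmetic–geometric mean inequality gives $h_\gamma\le g_\gamma$. Both functions are jointly continuous in $(\gamma,q,a)\in[0,1]^2\times(0,1)$. This follows from the generalized dominated convergence theorem, since the integrands are continuous functions of $\gamma$, $a$ and the two densities, and are at most $2(w_q(y|0)+w_q(y|1))$.

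Choose $a^*\in(0,1)$ with $g_0(0,a^*)<e^{-\lambda'}$. Choose $\beta\in[1/2,1)$ with $\chi_0(\beta/2)>\lambda'$ and $\chi_0(\beta)>\lambda'$. Let $\mathcal I=[a_-,a_+]$ be the smallest interval containing $\alpha$, $a^*$, $\beta/2$ and $\beta$. By concavity, $\chi_0>\lambda'$ on $\mathcal I$. Moreover,
$$
a_+\ge\max\{1/2,\ 2a_-\}.\tag{6}
$$

Thus $h_0<e^{-\lambda'}$ on the compact set
$$
\mathcal K=(\{0\}\times\mathcal I)\cup\{(q(f),a(f)):f\in[0,\alpha]\}.
$$
By continuity, there are $\gamma,\eta\in(0,1)$ such that
$$
h_\gamma(q,a)\le e^{-\lambda'}\quad\text{if $(q,a)$ is within $\eta$ of $\mathcal K$ in the maximum norm},\tag{7}
$$
$$
g_\gamma(q,a)\le e^{-\lambda'}\quad\text{if $q\le\eta$ and $|a-a^*|\le\eta$}.\tag{8}
$$
Finally, set
$$
\sigma=\frac{\eta^2}{16},\qquad K=\Big\lceil\frac4{\sigma^3}\Big\rceil,\qquad\Gamma=\frac{K\log^2(1+1/\gamma)}{4(\lambda'-\lambda)}.
$$

#### 2) Contraction in one step

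**Lemma 2.** *For every $\ell\in\mathbb R^M$ there is $A\subseteq[M]$ with*
$$
\int e^{\Psi(\ell+v^A(y))-\Psi(\ell)}\,d\mu\le e^{-\lambda}.
$$

*Proof.* Let $\pi$ attain the maximum in (1). All its entries are positive, since otherwise moving toward the uniform vector would increase the entropy with infinite slope.

Let $B(\pi')=J(\pi')-J(\pi)-\langle\nabla J(\pi),\pi'-\pi\rangle$, which is nonnegative. By first-order optimality of $\pi$, the objective in (1) at any $\pi'\in\Pi$ is at most $\Psi(\ell)-(1+\rho)D(\pi'\|\pi)-\Gamma B(\pi')$. Hence, for every vector $v$,
$$
\Psi(\ell+v)-\Psi(\ell)\le\max_{\pi'\in\Pi}\big\{\langle\pi',v\rangle-(1+\rho)D(\pi'\|\pi)-\Gamma B(\pi')\big\}.\tag{9}
$$

*A bound for all queries.* Drop the last term of (9) and apply the Gibbs variational principle. The right side is then at most $(1+\rho)\log\sum_i\pi_ie^{v_i/(1+\rho)}$. So every $A$ satisfies
$$
\int e^{\Psi(\ell+v^A(y))-\Psi(\ell)}d\mu\le g_\gamma\big(|A|/M,\pi(A)\big).\tag{10}
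$$

*A better bound for special queries.* Call an index $i$ *heavy* if $\pi_i\ge\sigma$. Call $A$ *rigid* if it is a union of groups, or if it consists only of heavy indices. We claim that for rigid $A$,
$$
(\pi'(A)-\pi(A))^2\le K\,B(\pi').\tag{11}
$$

Each summand of $J$ contributes a nonnegative amount to $B$. The group $G_k$ contributes $(\pi'(G_k)-\pi(G_k))^2$, so Cauchy–Schwarz gives (11) for unions of groups. A heavy index contributes at least
$$
\min\{|\pi_i'-\pi_i|,\sigma/2\}^2\ge\frac{\sigma^2}{4}(\pi_i'-\pi_i)^2 .
$$
There are at most $1/\sigma$ heavy indices and $K\ge4/\sigma^3$. So Cauchy–Schwarz gives (11) in this case too.

Put $q=|A|/M$ and $\Delta=\log\frac{u_q(y|1)}{u_q(y|0)}$, so that $|\Delta|\le\log(1+1/\gamma)$. Dropping the relative entropy in (9) and using (11), we obtain
$$
\begin{aligned}
\Psi(\ell+v^A(y))-\Psi(\ell)&\le\log u_q(y|0)+\Delta\,\pi(A)+\max_{x\in\mathbb R}\{\Delta x-\Gamma x^2/K\}\\
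&\le\log u_q(y|0)+\Delta\,\pi(A)+\lambda'-\lambda .
\end{aligned}
$$
Thus every rigid $A$ satisfies
$$
\int e^{\Psi(\ell+v^A(y))-\Psi(\ell)}d\mu\le e^{\lambda'-\lambda}\,h_\gamma\big(|A|/M,\pi(A)\big).\tag{12}
$$

*Choice of the query.* Let $F$ be the union of the groups with $\pi(G_k)\ge\sigma$. It contains every heavy index, and $|F|/M\le1/(\sigma K)\le\sigma$. Let $f=\pi(F)$, and let $f_{\rm h}$ be the total weight of the heavy indices. Use the first of the following cases that applies.

*Case 1: $f\le\alpha$.* Form $A$ from $F$ by adding each remaining group independently with probability $q(f)$. Then $\pi(A)$ has mean $a(f)$ and variance at most $\sigma/4$. The size $|A|/M$ has mean within $\sigma$ of $q(f)$ and variance at most $1/(4K)\le\sigma/4$. For some outcome, both quantities are within $\sqrt\sigma$ of their means. Since $\sigma+\sqrt\sigma\le\eta$ and $A$ is rigid, (7) and (12) apply.

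*Case 2: $f_{\rm h}\ge a_-$.* If some heavy index has weight at least $a_-$, let $A$ consist of that index. Its weight is at most $1/2$. Otherwise, collect heavy indices until their weight first reaches $a_-$. The weight is then below $2a_-$. In both cases (6) gives $\pi(A)\in\mathcal I$. The set $A$ is rigid and $|A|/M\le\sigma$, so (7) and (12) apply.

*Case 3: $\alpha<f\le a_+$.* Take $A=F$. It is rigid, its size is at most $\sigma$, and $\pi(A)\in\mathcal I$. Again (7) and (12) apply.

*Case 4: $f>a_+$ and $f_{\rm h}<a_-$.* Then $f_{\rm h}<a^*<f$. Start with all heavy indices, and add other indices of $F$ until the weight first reaches $a^*$. Each added index weighs less than $\sigma$. So $|\pi(A)-a^*|\le\sigma$ and $|A|/M\le\sigma$, and (8) and (10) apply. ∎

#### 3) The error probability

Let $\ell(y^n)$ be the final score vector and $\hat\imath$ the chosen label. Since $\Psi(0)\le(1+\rho)\log M$, iterating Lemma 2 gives
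$$
\int e^{\Psi(\ell(y^n))}d\mu^n\le M^{1+\rho}e^{-n\lambda}.\tag{13}
$$

Obtain $\ell'$ from $\ell$ by lowering the entry $\ell_{\hat\imath}$ to the second largest entry. The probability vector $\pi_i\propto e^{\ell'_i}$ belongs to $\Pi$. Substituting it in (1) gives
$$
\Psi(\ell)\ge\langle\pi,\ell'\rangle+H(\pi)-2\Gamma=\log\sum_ie^{\ell_i'}-2\Gamma\ge\log\sum_{i\ne\hat\imath}e^{\ell_i}-2\Gamma.\tag{14}
$$

Whatever the target, the label of its box is uniform on $[M]$. Given that the label is $i$, the responses have density at most $e^{\ell_i(y^n)}$, because $u_q\ge w_q$. The resolution is met whenever $\hat\imath=i$. By (13) and (14), the excess-resolution probability is at most
$$
\frac1M\int\sum_{i\ne\hat\imath}e^{\ell_i(y^n)}d\mu^n\le e^{2\Gamma}M^\rho e^{-n\lambda}.
$$
This proves Theorem 1 with $c=e^{2\Gamma}K^\rho$. ∎

### B. Proof of the Converse (Theorem 2)

For a binary-input channel $V$, write $E_0^V$ and $E_{\rm sp}^V$ for its Gallager function and sphere-packing exponent.

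#### 1) Sphere packing on an arbitrary set

**Lemma 3.** *Let $V$ have a finite output alphabet $\mathcal Z$, and let $0<r'<r$. Suppose that $\mathbf S$ is uniform on a set $\mathcal B$ of positive measure. A deterministic procedure poses $N$ adaptive queries through $V$ and outputs a set of measure at most $e^{-Nr}|\mathcal B|$. Then this set misses $\mathbf S$ with probability at least $\exp\{-N(E^V_{\rm sp}(r')+o(1))\}$. The $o(1)$ term is uniform over $\mathcal B$ and the procedure.*

*Proof.* Assume $E_{\rm sp}^V(r')<\infty$. Fix a block length $m$, put $T=(m+1)^{2|\mathcal Z|}$, and take $m$ so large that
$$
x:=mr'+\log T<mr .
$$
Divide the queries into $k=\lceil N/m\rceil$ blocks, adding dummy queries if necessary.

Given the past and the responses $z^m$ in one block, their likelihood $L_{z^m}(\mathbf s)$ takes at most $T$ values as $\mathbf s$ varies. After each block, add the value $L_{z^m}(\mathbf S)$ to the history. Given the history after $j$ blocks, $\mathbf S$ is uniform on a set $\mathcal B_j$, where $\mathcal B_0=\mathcal B$. Put $\xi_j=\log(|\mathcal B_{j-1}|/|\mathcal B_j|)\ge0$.

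Condition on the history before block $j$. For $\rho\ge0$, write $\|L\|=(\mathbb E\,L(\mathbf S)^{1/(1+\rho)})^{1+\rho}$, with $\mathbf S$ uniform on $\mathcal B_{j-1}$. For any $L\ge0$ and any query $\mathcal A$,
$$
\sum_z\big\|L\cdot V(z|\mathbb 1_{\mathcal A})\big\|\ge e^{-E_0^V(\rho)}\|L\|.
$$
Indeed, the left side equals $\|L\|$ times Gallager's sum, with $a$ the fraction of $\mathbb E L^{1/(1+\rho)}$ carried by $\mathcal A$. Iterating gives $\sum_{z^m}\|L_{z^m}\|\ge e^{-mE_0^V(\rho)}$.

If $L_{z^m}$ takes the value $v$ on a fraction $b$ of $\mathcal B_{j-1}$, then the outcome $(z^m,v)$ has probability $vb$ and gives $\xi_j=-\log b$. Also $\|L_{z^m}\|\le T^{1+\rho}\sum_vvb^{1+\rho}$. Therefore
$$
\mathbb E\,e^{-\rho\xi_j}\ge T^{-(1+\rho)}e^{-mE_0^V(\rho)}\qquad\text{for all }\rho\ge0.\tag{15}
$$
Since $b\log^2b\le1$, we also have $\mathbb E\,\xi_j^2\le T|\mathcal Z|^m$.

Among laws on the finitely many outcomes under which $\xi_j$ has mean at most $x$, the least relative entropy from the true law is
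$$
\sup_{\rho\ge0}\{-\log\mathbb Ee^{-\rho\xi_j}-\rho x\}\le mE^V_{\rm sp}(r')+\log T,
$$
where the inequality is (15). The minimum is attained by tilting with $e^{-\rho\xi_j}$ for some $\rho\in[0,\infty]$. Such a tilt does not increase $\mathbb E\xi_j^2$.

Apply these tilts block by block. This defines a law $Q$ on histories whose relative entropy from the true law $P$ is at most $k(mE_{\rm sp}^V(r')+\log T)$. Let
$$
\mathcal E=\Big\{\sum_j\xi_j\le Nr-\log2\Big\}.
$$
Under $Q$, the conditional means of the $\xi_j$ are at most $x<mr$ and their conditional variances are bounded. Chebyshev's inequality gives $Q(\mathcal E)\to1$, uniformly over sets and procedures. By data processing,
$$
\log P(\mathcal E)\ge-\frac{D(Q\|P)+\log2}{Q(\mathcal E)}\ge-N\Big(E_{\rm sp}^V(r')+\frac{\log T}m+o(1)\Big).
$$
On $\mathcal E$, the output set covers at most half of $\mathcal B_k$. So it misses $\mathbf S$ with probability at least $P(\mathcal E)/2$. Finally, let $m\to\infty$. ∎

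#### 2) Reduction to finite outputs

The next lemma uses upgrading by quantization, as in [14].

**Lemma 4.** *There are finite-output channels $V_j$, each having $W_0$ as a degraded version, such that $E^{V_j}_{\rm sp}(r)\to E_{\rm sp}(r)$ for every $r>0$.*

*Proof.* If $W_0$ is noiseless, take the noiseless binary channel. Otherwise, let $Y$ be the output of $W_0$ for a uniform input, and put
$$
p=\frac{w_0(Y|1)}{w_0(Y|0)+w_0(Y|1)}.
$$
Round $p$ randomly to a neighboring multiple $Z$ of $1/j$ so that $\mathbb E[Z|Y]=p$. Define
$$
V_j(z|1)=2z\Pr\{Z=z\},\qquad V_j(z|0)=2(1-z)\Pr\{Z=z\}.
$$
Following $V_j$ by the conditional law of $Y$ given $Z$ yields $W_0$.

The Gallager integrals of $W_0$ and $V_j$ are $2\mathbb E\phi(p)$ and $2\mathbb E\phi(Z)$, where
$$
\phi(p)=\big[(1-a)(1-p)^{\frac1{1+\rho}}+ap^{\frac1{1+\rho}}\big]^{1+\rho}\ge\min\{p,1-p\}.
$$
Since $\mathbb E\min\{p,1-p\}>0$, the functions $E_0$ and $E_0^{V_j}$ are uniformly bounded for large $j$. For fixed $r>0$, the suprema over $\rho$ may therefore be restricted to one compact interval. On that interval $E_0^{V_j}\to E_0$ uniformly, because $\phi$ is jointly continuous in $(p,a,\rho)$. ∎

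#### 3) Delaying localization

Let $\mathbf S$ be uniform on the cube and let $\delta=e^{-nR/d}$. Fix $\theta\in(0,1]$, with $\theta=1$ if $E_{\rm L}=\infty$. Put $N=\lceil\theta n\rceil$ and $n_1=n-N$. We read $0\cdot\infty$ as $0$.

For the last $N$ queries, give the player the output of a channel $V=V_j$ from Lemma 4. This can only help her, since she can simulate any $W_q$ from it. The prior is fixed, so we may also assume that her procedure is deterministic.

For $0<q<1$, define the probability density
$$
\tilde w_q(y)=e^{\chi_q(q)}\,w_q(y|0)^{1-q}w_q(y|1)^q .
$$
For $q\in\{0,1\}$, put $\tilde w_q=w_q(\cdot|q)$ and $\chi_q(q)=0$.

Let $\tilde P$ be the law under which the first $n_1$ responses are drawn successively from $\tilde w_{q_t}$, where $q_t=|\mathcal A_t|$, and $\mathbf S$ is uniform and independent of them. Define
$$
\Lambda(\mathbf s,y^{n_1})=\sum_{t\le n_1}\log\frac{\tilde w_{q_t}(y_t)}{w_{q_t}(y_t|\mathbb 1\{\mathbf s\in\mathcal A_t\})}.
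$$
Since $\mathcal A_t$ has measure exactly $q_t$, for $\tilde P$-almost every $y^{n_1}$ we have
$$
\int\Lambda(\mathbf s,y^{n_1})\,d\mathbf s=\sum_{t\le n_1}\chi_{q_t}(q_t)\le n_1E_{\rm L}.\tag{16}
$$
This holds however the queries were chosen.

Moreover, $\tilde{\mathbb E}(-\Lambda)_+\le\tilde{\mathbb E}e^{-\Lambda}\le1$. Hence $\tilde{\mathbb E}\Lambda_+\le n_1E_{\rm L}+1$, and Markov's inequality gives
$$
\tilde P\{\Lambda\le n_1E_{\rm L}+2\}\ge\frac1{n_1E_{\rm L}+2}=:2\kappa .
$$
Let $\mathcal B(y^{n_1})=\{\mathbf s:\Lambda(\mathbf s,y^{n_1})\le n_1E_{\rm L}+2\}$. Its expected measure is at least $2\kappa$, so $|\mathcal B|\ge\kappa$ with $\tilde P$-probability at least $\kappa$.

On $\{\mathbf s\in\mathcal B(y^{n_1})\}$, the true joint density of $(\mathbf S,Y^{n_1})$ is at least $e^{-n_1E_{\rm L}-2}$ times its density under $\tilde P$. Consequently,
$$
\Pr\{\|\hat{\mathbf S}-\mathbf S\|_\infty>\delta\}\ge\kappa^2e^{-n_1E_{\rm L}-2}\,p_N.\tag{17}
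$$
Here $p_N$ is the infimum of the excess-resolution probability over $N$-query procedures through $V$ and over targets that are uniform on a set of measure at least $\kappa$.

#### 4) Completion of the proof

The points within $\delta$ of $\hat{\mathbf S}$ form a set of measure at most $2^de^{-nR}$, and $1/\kappa=O(n)$. Fix $0<R'<R''<R$. For large $n$, Lemma 3 bounds $p_N$ from below with $r=R''/\theta$ and $r'=R'/\theta$. Using (17) and then Lemma 4, we obtain
$$
E^+(R)\le(1-\theta)E_{\rm L}+\theta E_{\rm sp}(R'/\theta)\le\sup_{\rho\ge0}\big\{(1-\theta)E_{\rm L}+\theta\bar E_0(\rho)-\rho R'\big\}.\tag{18}
$$

Suppose first that $E_{\rm L}<\infty$. Since $\bar E_0(\rho)\le\rho\log2$, the right side of (18) equals $(1-\theta)E_{\rm L}$ for small $\theta$. So the bound extends to $\theta=0$. The expression in braces is affine in $\theta\in[0,1]$, and concave and continuous in $\rho$. Sion's minimax theorem now gives
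$$
E^+(R)\le\sup_{\rho\ge0}\big\{\min\{E_{\rm L},\bar E_0(\rho)\}-\rho R'\big\}.\tag{19}
$$
If $E_{\rm L}=\infty$, then (19) is (18) with $\theta=1$.

If $E_{\rm L}=\infty$ and $W_0$ is noiseless, the bound in Theorem 2 is infinite and there is nothing to prove. In every other case $\min\{E_{\rm L},\bar E_0\}$ is bounded. The right side of (19) is then finite and convex in $R'>0$, hence continuous. Letting $R'\uparrow R$ completes the proof. ∎
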